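\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\title{A short proof that the bounded mass property fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{bounded mass property} of a compact Hermitian manifold
$(X,\omega)$ asks for a common upper bound on the volumes of the
Hermitian forms $\omega+\ddc\varphi$. Xia--Zhang showed, by a heat-kernel
construction, that a Hopf threefold admits no such bound. We give an
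elementary proof of their theorem. The potentials are explicit, their
positivity follows from the chain rule, and their mass is estimated
directly in one coordinate chart. The argument applies to
$(\mathbb C^n\setminus\{0\})/\langle z\mapsto\lambda z\rangle$ for all
$n\ge3$ and $0<|\lambda|<1$.
\end{abstract}

\section{Introduction}

Cohomologous K\"ahler forms on a compact complex manifold $X$ of dimension
$n$ have equal volumes. By Yau's theorem \cite{Y78}, this is the only
constraint on the volume forms that occur in a K\"ahler class.

Tosatti--Weinkove \cite{TW10} extended Yau's theorem to an arbitrary
Hermitian form $\omega$. In that setting the volume of
$\omega+\ddc\varphi$ may vary with $\varphi$, and Guedj--Lu \cite{GL22}
studied its supremum
\[
  \overline{\vol}(\omega)\coloneqq
  \sup\left\{\int_X(\omega+\ddc\varphi)^n:
  \varphi\in C^\infty(X,\mathbb R),\ \omega+\ddc\varphi>0\right\}.
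\]
Whether this number is finite depends only on $X$. Boucksom--Guedj--Lu
\cite[\S1.5]{BGL} call its finiteness the \emph{bounded mass property}.

Curves, surfaces and manifolds of the Fujiki class all have the property
\cite{GL22,BGL}. Angella--Guedj--Lu \cite{AGL23} found further examples in
dimension three and showed that the property passes to submanifolds.
Boucksom--Guedj--Lu asked whether it always holds, and in particular
whether it holds on $(\mathbb C^n\setminus\{0\})/2^{\mathbb Z}$ for
$n\ge3$ \cite[Example 1.19]{BGL}. The first counterexample is due to
Xia--Zhang \cite{XZ26}. Their main theorem is the case $n=3$,
$\lambda=\ee^{-1}$ of the following statement, of which we give a short
self-contained proof.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<|\lambda|<1$, and equip
\[
  X=(\mathbb C^n\setminus\{0\})/\langle z\mapsto\lambda z\rangle
\]
with the Hermitian form $\omega=|z|^{-2}\,\ddc|z|^2$. Then some sequence
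$\varphi_j\in C^\infty(X,\mathbb R)$ satisfies
\[
  \omega+\ddc\varphi_j>0,
  \qquad
  \lim_{j\to\infty}\int_X(\omega+\ddc\varphi_j)^n=+\infty .
\]
In particular $\overline{\vol}(\omega)=+\infty$, and the bounded mass
property fails on $X$.
\end{theorem}

\subsection*{Strategy of the proof}

Write $z=(z_0,\xi)\in\mathbb C\times\mathbb C^{n-1}$. A tube around the
affine hyperplane $\{z_0=1\}$ embeds in $X$. On this tube put
$\zeta=z_0-1$ and $x=\log(1+|\xi|^2)$, and consider
\[
  j^{-2}\log\bigl(|\zeta|^2+\ee^{-q^2}\bigr),
  \qquad q=j(j^2-x).
\]
This is a smoothed maximum of $j^{-2}\log|\zeta|^2$ and $-(j^2-x)^2$. For
$x\le j^2$ the latter is increasing in $x$ with second derivative $-2$, so
its complex Hessian is bounded below independently of $j$. Its slope near
$x=0$, however, is of order $j^2$. Where the two functions meet, the
direction $\zeta$ contributes a factor $j^{-2}$ to the mass and each of the
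other $n-1$ directions contributes a factor $j^2$. The product $j^{2n-4}$
is unbounded when $n\ge3$ (Lemma~\ref{lem:mass}).

To obtain a function on $X$ we multiply by fixed cutoffs in $\zeta$ and
$q$. Apart from a bounded multiple of $\omega$, this costs only
$Cj^{-2}\,\ii\,\dd\zeta\wedge\dd\bar\zeta$ on $\{x\le j^2\}$
(Lemma~\ref{lem:hessian}). A convex function of $s=\log(|z|^2/|z_0|^2)$
makes up for the loss, because it can have second derivative of order
$j^{-2}$ on an interval of length $2j^2$ while its slope stays bounded
(Lemma~\ref{lem:correction}).

The outline comes from \cite{XZ26}, where a weak logarithmic pole is also
smoothed at a scale proportional to $\ee^{-q^2}$, cut off near $q=0$, and
corrected by a function of $s$. We depart from that paper in three ways.
First, our $q$ is a function of $\xi$ instead of $\xi/z_0$. Since
$\partial x$ is bounded with respect to $\omega$, unlike $\partial s$, the
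concavity of $-q^2$ is then absorbed by a multiple of $\omega$. Second, we
cut off in $\zeta$, so an explicit logarithm can replace the heat kernel of
the elliptic fibers. Third, we bound the mass locally, with no integration
by parts and no Dirichlet energy. This last computation is modeled on the
mass concentration lemma of Demailly--P\u{a}un \cite[Lemma 2.1]{DP04}. No
result of these papers is used in the proof.

\paragraph*{Notation.}

Throughout, $\ddc=\ii\partial\bar\partial$, the letter $j$ denotes a
positive integer, and all constants are independent of $j$. For a
$(1,0)$-form $\sigma$, the symbol $|\sigma|^2$ stands for the semipositive
$(1,1)$-form $\ii\,\sigma\wedge\bar\sigma$, never for a norm. Thus, for a
smooth function $f>0$,
\begin{equation}\label{eq:log}
  \ddc\log f+|\partial\log f|^2=\frac{\ddc f}{f}.
\end{equation}
Recall that $0\le\Theta\le\Theta'$ implies $\Theta^n\le(\Theta')^n$ for
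real $(1,1)$-forms.

\section{The Hopf manifold and the correction term}

\subsection{The background form and the tube}

Let $u=\log|z|^2$. This function is plurisubharmonic, and
$\omega=\ddc u+|\partial u|^2$ by \eqref{eq:log}. Hence
\begin{equation}\label{eq:u}
  0\le\ddc u\le\omega,\qquad |\partial u|^2\le\omega .
\end{equation}
Fix $0<r<1/3$ with $|\lambda|(1+r)<1-r$, and set
\[
  \zeta=z_0-1,\qquad
  T=\{(z_0,\xi)\in\mathbb C\times\mathbb C^{n-1}:|\zeta|<r\}.
\]
The choice of $r$ makes $T$ disjoint from $\lambda^kT$ for all $k\ge1$, so
we may regard $T$ as an open subset of $X$. Note that
$\ee^{-1}<|z_0|^2<2$ on $T$. Define
\[
  x=\log(1+|\xi|^2),\qquad \alpha=\ddc x,\qquad \beta=|\partial x|^2 .
\]
Then $\alpha\ge0$ is the Fubini--Study form in the variable $\xi$. Since
$|z|^2\le2(1+|\xi|^2)$ on $T$, identity \eqref{eq:log} gives
\begin{equation}\label{eq:x}
  \alpha+\beta=\frac{\ddc|\xi|^2}{1+|\xi|^2}\le2\omega
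  \qquad\text{on }T.
\end{equation}

\subsection{The correction term}

\begin{lemma}\label{lem:correction}
There are a constant $C_1>0$ and functions $g_j\in C^\infty(X,\mathbb R)$
such that
\[
  C_1\omega+\ddc g_j\ge0\quad\text{on }X,
  \qquad
  C_1\omega+\ddc g_j\ge j^{-2}|\dd\zeta|^2
  \quad\text{on }T\cap\{x\le j^2\}.
\]
\end{lemma}

\begin{proof}
The function $s=u-\log|z_0|^2\ge0$ is invariant under scaling, so it is
defined on $X\setminus\{z_0=0\}$. It tends to $+\infty$ along $\{z_0=0\}$.
Fix a smooth convex function $h$ on $\mathbb R$ with $h''=4$ on $[0,2]$ and
$h=0$ on $[3,\infty)$, and put
\[
  g_j=j^2\,h(s/j^2).
\]
This vanishes near $\{z_0=0\}$, so it extends smoothly by zero. Where
$z_0\ne0$ we have $\ddc s=\ddc u$ and $h'(0)\le h'(s/j^2)\le0$. Therefore
\eqref{eq:u} yields
\[
  \ddc g_j\ge h'(0)\,\omega+j^{-2}h''(s/j^2)\,|\partial s|^2 .
\]
This gives the first inequality with $C_1=4-h'(0)$. On $T\cap\{x\le j^2\}$,
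\[
  s=\log\bigl(1+|\xi|^2/|z_0|^2\bigr)\le x+1\le2j^2,
\]
so $C_1\omega+\ddc g_j\ge4\omega+4j^{-2}|\partial s|^2$ there. Finally,
$\dd\zeta=z_0(\partial u-\partial s)$ and $|z_0|^2<2$ imply
$|\dd\zeta|^2\le4\omega+4|\partial s|^2$ by \eqref{eq:u}. The second
inequality follows.
\end{proof}

\section{Logarithmic potentials on the tube}

\subsection{The potential and its Hessian}

Fix a real smooth function $\chi(\zeta)$ with compact support in
$\{|\zeta|<r\}$ and equal to $1$ for $|\zeta|\le r/2$. Fix also a real
smooth function $\theta(q)$ equal to $0$ for $q\le0$ and to $1$ for
$q\ge1$. On $\mathbb C\times\mathbb R$, let
\[
  F(\zeta,q)=\chi(\zeta)\,\theta(q)\log\bigl(|\zeta|^2+\ee^{-q^2}\bigr),
  \qquad
  D=\{|\zeta|<r/2,\ q>1\}.
\]
Neither depends on $j$. \emph{The first and second derivatives of $F$ are
bounded outside $D$.} Indeed, on $\supp F\setminus D$ we have
$|\zeta|\ge r/2$ or $0\le q\le1$, so the argument of the logarithm lies
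between $r^2/4$ and $2$. On the same set $\chi$, $\theta$, $|\zeta|^2$ and
$\ee^{-q^2}$ are bounded together with their first two derivatives.

From now on $q$ and $t$ denote the following functions of $\xi$, and we
define $W_j$ on $T$:
\[
  q=j(j^2-x),\qquad t=\ee^{-q^2},\qquad W_j=j^{-2}F(\zeta,q).
\]
The support of $W_j$ is a compact subset of $T\cap\{x\le j^2\}$, so $W_j$
extends by zero to a smooth function on $X$. We have
\begin{equation}\label{eq:q}
  \ddc q=-j\alpha,\qquad |\partial q|^2=j^2\beta .
\end{equation}
Let $D_j\subset T$ be the open set where $(\zeta,q)\in D$. On $D_j$,
consider the semipositive form
\[
  \Theta_j=\frac{2qt}{j(|\zeta|^2+t)}\,\alpha
  +\frac{t}{j^2(|\zeta|^2+t)^2}\,|\sigma|^2,
  \qquad
  \sigma=\dd\zeta-\zeta\,\partial\log t .
\]

\begin{lemma}\label{lem:hessian}
There is a constant $C_2>0$ such that
\[
  C_2\omega+\ddc W_j\ge\Theta_j\quad\text{on }D_j,
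  \qquad
  C_2\omega+\ddc W_j\ge-C_2\,j^{-2}|\dd\zeta|^2\quad\text{on }T.
\]
\end{lemma}

\begin{proof}
On $D_j$ we have $W_j=j^{-2}\log(|\zeta|^2+t)$. Write $b=\log t=-q^2$.
Applying \eqref{eq:log} to $|\zeta|^2+\ee^b$ and using Lagrange's identity
\[
  (|\zeta|^2+t)\bigl(|\dd\zeta|^2+t|\partial b|^2\bigr)
  -|\bar\zeta\,\dd\zeta+t\,\partial b|^2
  =t\,|\dd\zeta-\zeta\,\partial b|^2,
\]
we get
\[
  \ddc\log(|\zeta|^2+t)
  =\frac{t}{|\zeta|^2+t}\,\ddc b+\frac{t}{(|\zeta|^2+t)^2}\,|\sigma|^2 .
\]
By \eqref{eq:q}, $\ddc b=2jq\,\alpha-2j^2\beta$. Hence, by \eqref{eq:x},
\[
  \ddc W_j=\Theta_j-\frac{2t}{|\zeta|^2+t}\,\beta\ge\Theta_j-4\omega .
\]
As $\Theta_j\ge0$, both inequalities hold on $D_j$ for any $C_2\ge4$.

On $T\setminus D_j$ we use the chain rule:
\[
  j^2\,\ddc W_j=F_q\,\ddc q+F_{qq}|\partial q|^2
  +F_{\zeta\bar\zeta}|\dd\zeta|^2
  +2\operatorname{Re}\bigl(\ii F_{\zeta q}\,\dd\zeta\wedge\bar\partial q\bigr).
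\]
The four coefficients are evaluated outside $D$, so they are bounded
independently of $j$. The last term is at least
$-|F_{\zeta q}|\,(|\dd\zeta|^2+|\partial q|^2)$. Thus \eqref{eq:q} and
\eqref{eq:x} give, for some constant $C$,
\[
  \ddc W_j\ge-C\bigl(j^{-1}\alpha+\beta+j^{-2}|\dd\zeta|^2\bigr)
  \ge-2C\omega-Cj^{-2}|\dd\zeta|^2 .
\]
Take $C_2=\max\{4,2C\}$.
\end{proof}

\subsection{A mass estimate}

\begin{lemma}\label{lem:mass}
There is a constant $c>0$ such that
$\int_{D_j}\Theta_j^n\ge c\,j^{2n-4}$ for all large $j$.
\end{lemma}

\begin{proof}
Let $N_j=\{x\le1,\ |\zeta|^2\le t\}$. On this set $q\ge j(j^2-1)$, so
$N_j\subset D_j$ for large $j$. Moreover $|\zeta|^2+t\le2t$ on $N_j$,
whence
\[
  \Theta_j\ge(j^2-1)\,\alpha+\frac{|\sigma|^2}{4j^2t}.
\]
The form $\alpha^{n-1}$ has top degree in $\xi$, and $t$ depends only on
$\xi$. Therefore
$\alpha^{n-1}\wedge|\sigma|^2=\alpha^{n-1}\wedge|\dd\zeta|^2$, and
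\[
  \Theta_j^n\ge\frac{n(j^2-1)^{n-1}}{4j^2t}\,
  \alpha^{n-1}\wedge|\dd\zeta|^2
  \qquad\text{on }N_j .
\]
For fixed $\xi$, the integral of $|\dd\zeta|^2$ over the disc
$\{|\zeta|^2\le t\}$ is $2\pi t$. The factor $t$ cancels, and
\[
  \int_{D_j}\Theta_j^n\ge\int_{N_j}\Theta_j^n
  \ge\frac{n\pi}{2}\,\frac{(j^2-1)^{n-1}}{j^2}
  \int_{\{\xi\in\mathbb C^{n-1}:\,x\le1\}}\alpha^{n-1}.
\]
The last integral is the Fubini--Study volume of a fixed ball, which is
positive.
\end{proof}

\section{Proof of the main theorem}

It suffices to bound the Hessians from below by some fixed multiple of
$-\omega$, since the potentials can then be rescaled.

\begin{proposition}\label{prop:potentials}
There are a constant $A>0$ and functions $V_j\in C^\infty(X,\mathbb R)$
such that
\[
  A\omega+\ddc V_j\ge\omega\quad\text{on }X,
  \qquad
  A\omega+\ddc V_j\ge\Theta_j\quad\text{on }D_j .
\]
\end{proposition}

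\begin{proof}[Proof of Theorem~\ref{thm:main} from
Proposition~\ref{prop:potentials}]
Let $\varphi_j=V_j/A$. Then $\omega+\ddc\varphi_j\ge\omega/A>0$ on $X$. For
large $j$, Lemma~\ref{lem:mass} gives
\[
  \int_X(\omega+\ddc\varphi_j)^n\ge A^{-n}\int_{D_j}\Theta_j^n
  \ge cA^{-n}j^{2n-4},
\]
which tends to $+\infty$ because $n\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potentials}]
Put $V_j=W_j+C_2\,g_j$ and $A=1+C_2+C_1C_2$, so that
\[
  A\omega+\ddc V_j
  =\omega+\bigl(C_2\omega+\ddc W_j\bigr)
  +C_2\bigl(C_1\omega+\ddc g_j\bigr).
\]
We apply Lemma~\ref{lem:hessian} to the second summand and
Lemma~\ref{lem:correction} to the third. Outside $\supp W_j$ both are
semipositive. On $\supp W_j\subset T\cap\{x\le j^2\}$ they are bounded
below by $-C_2j^{-2}|\dd\zeta|^2$ and $C_2j^{-2}|\dd\zeta|^2$ respectively,
so their sum is semipositive. This proves the first inequality. On $D_j$
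the second summand is at least $\Theta_j$ and the other two are
semipositive, which proves the second inequality.
\end{proof}

\end{document}
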